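\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathfrak r}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sd}{sd}

\begin{document}
\title{Recurrent revival of ring dark solitons in annuli of any width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, under the two-dimensional Gross-Pitaevskii equation, a ring dark soliton can break into a vortex-antivortex necklace and be restored an exponentially large number of times. Near the threshold of the snake instability, this occurs in hard-wall annuli of any width above $\pi$ healing lengths. In a weakly interacting harmonic torus, it occurs with about two fifths of the atoms entering the snake mode.
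\end{abstract}

\section{Introduction}

A ring dark soliton (RDS) \cite{KY,Theo} is a closed density notch across which the phase of a Bose-Einstein condensate jumps by $\pi$. The snake instability bends the notch and leaves a necklace of vortices of alternating charge \cite{Theo,TS13}. Both stages have now been imaged in a box trap \cite{Tamura}.

The vortices need not be the end of the evolution. Shomroni \emph{et al.} reported an oscillation between a soliton and a vortex ring \cite{Shomroni}, and simulations of toroidal condensates show that a necklace can close up into a RDS again \cite{TS13}. Toikka and Suominen \cite{TS14} attributed this to the walls. From an image-vortex flux argument and simulations, they predicted revival for widths $d\lesssim16\xi$, where $\xi$ is the healing length, and found that it degrades after the first one or two returns. Recently a few soliton-necklace oscillations were computed on a spherical shell and compared with a three-mode truncation \cite{Wolf}.

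Rigorous results concern neighbouring problems. Stationary vortex chains bifurcate from the black soliton in a strip \cite{AGS}. Near the symmetry breaking of a double-well ground state, a reduced oscillator describes the dynamics for long finite times \cite{MW,PP}. Beating between resonant modes has been established in one dimension \cite{GV}, and the population of the lowest multiple-well modes has been controlled for exponentially long times \cite{BS}. These results do not cover a RDS, which is a two-dimensional excited state with a negative-energy mode, and we know of no proof of its revival. Two questions therefore remain. Must the annulus be narrow, and how many revivals does the full equation allow?

In this work we show that no upper bound on the width is needed. For every $d/\xi>\pi$, and suitable large radii, a RDS whose chemical potential lies $\eps^2$ above a snake threshold is revived at least $e^{c/\eps}$ times (Theorem~\ref{th1}). The vortex charges reverse at each revival, and the revival time is explicit. The necklace in that regime is shallow, so we also treat the harmonic torus of \cite{TS14} at weak coupling $\eps$. There we obtain $e^{c/\eps}$ revivals from a necklace of amplitude of order one (Theorem~\ref{th2}). Both results concern states with the rotation and reflection symmetry of the necklace.

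\section{Theoretical background}

In the units of \cite{TS14}, the Gross-Pitaevskii equation (GPE) is
\begin{equation}\label{gpe}
i\psi_t=H\psi+g|\psi|^2\psi,\qquad H=-\nabla^2+V_{\rm trap}.
\end{equation}
We use two traps. The \emph{hard-wall annulus} is the region $|r-R|<d/2$ with $V_{\rm trap}=0$ and Neumann conditions. There we scale $\psi$ so that $g=1$, and $\xi=\mu^{-1/2}$ at chemical potential $\mu$. The \emph{harmonic torus} is the plane with $V_{\rm trap}=\frac14(r-R)^2$.

All functions are even and $2\pi/m$-periodic in the polar angle $\theta$, a symmetry that \eqref{gpe} preserves. We write $\|\cdot\|$ for the $L^2$ norm and $\ip uv=\int\bar uv$. The domain $\cD$ of $H$ consists of the $H^2$ functions with the Neumann condition, or with $r^2f\in L^2$, respectively. It is a Banach algebra of bounded continuous functions, so a solution of \eqref{gpe} exists as long as its $\cD$ norm stays bounded. Positive constants $c,C$ may depend on everything except $\eps$, $\delta$ and time.

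A \emph{black ring} is a real field with opposite signs on the two sides of a thin circular strip. A \emph{necklace} is a field whose zeros lie in $2m$ small disjoint discs, equally spaced on a circle, around which the phase winds by $\pm2\pi$ alternately.

We will recognise necklaces as follows. On a compact ring-shaped region, let $\phi(r)$ have one simple zero and let $\chi=\chi_0(r)\cos m\theta$ with $\chi_0>0$. A field of the form
\begin{equation}\label{neck}
\phi+b_1\chi+O(\eta)+ib_2\,[\chi+O(\eta)],\qquad b_1,b_2\in\mathbb R,\quad b_2\ne0,
\end{equation}
with $b_1$ bounded and $\eta$ small, is a necklace. Indeed, its zeros lie within $O(\eta)$ of the points $\phi=\chi=0$. Removing the errors is a homotopy without zeros on the boundaries of the discs, and the Jacobian of $(\phi,\chi)$ alternates in sign. Changing the sign of $b_2$ reverses all charges.

Let $\tau=\eps\nu t$, with $\nu>0$ fixed. A \emph{cycle} is a family of $2\pi$-periodic pairs $(\Phi(\tau),\mu(\tau))$, indexed by small $\eps$, such that $\mu$ is real and even, $\Phi(-\tau)=\overline{\Phi(\tau)}$, and
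\begin{equation}\label{resid}
\res:=i\eps\nu\Phi_\tau-(H-\mu+g|\Phi|^2)\Phi,\qquad \|\res\|_\cD+\|\res_\tau\|_\cD\le Ce^{-c/\eps}.
\end{equation}
In particular, $\Phi$ is real at every $\tau\in\pi\mathbb Z$. The cycle is \emph{persistent} if there is $c_*>0$ with the following property. For small $\eps$ and any $\delta\in[e^{-c_*/\eps},\eps^8]$, every solution of \eqref{gpe} with $\|\psi(0)-\Phi(0)\|_\cD\le\delta$ obeys
\begin{equation}\label{pers}
\big\|e^{i\int_0^t\mu\,dt'}\psi(t)-\Phi(\eps\nu t)\big\|_\cD\le\delta^{1/2}\qquad\text{for }0\le t\le\delta^{-1/8}.
\end{equation}
The smallest $\delta$ gives at least $e^{c/\eps}$ periods, with an exponentially small error throughout.

For a Banach space $X$ and fixed $\rho>0$, let $\cW^s(X)$ be the space of $f=\sum_l f_le^{il\tau}$ with norm $\sum_l(1+|l|)^se^{\rho|l|}\|f_l\|_X$. For $s\ge0$ it is an algebra whenever $X$ is. The projection onto $|l|\le N$ is denoted by $\Pi_N$.

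\section{Recurrent decay and revival}

\subsection{Snake instability at threshold}\label{s:snake}

Let $g=1$, and let $\phi(r)$ be a real solution of $(H-\mu_0+\phi^2)\phi=0$ with one nodal circle. A perturbation $u+iv$, written $w=(u,v)$, evolves to first order with the generator
\[
A_0(u,v)=(L_-v,-L_+u),\qquad L_-=H-\mu_0+\phi^2,\qquad L_+=L_-+2\phi^2 .
\]
The snake mode is \emph{at threshold} when the lowest eigenvalue of $L_-$ in the sector $\cos m\theta$ is zero. We assume this and denote the normalised eigenfunction by $\chi=\chi_0(r)\cos m\theta$, with $\chi_0>0$. By Sturm's theorem and monotonicity in the angular momentum, the eigenvalues of $L_-$ are $\lambda_1<0=\lambda_2=\lambda_3<\lambda_4\le\dots$, and its kernel is spanned by $\phi$ and $\chi$.

We need two conditions, which Section~\ref{s:width} verifies. The first describes the negative-energy mode.
\begin{itemize}
\item[(A)] There are real radial $u_a,v_a$ with $L_+u_a=\omega_av_a$, $L_-v_a=\omega_au_a$, $\ip{u_a}{v_a}<0$ and $0<\omega_a<\lambda_4$.
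\end{itemize}
Then $L_+$ has a negative eigenvalue. Its second eigenvalue exceeds $\lambda_2=0$, so $G=L_+^{-1}$ exists. Also $I_\chi:=\ip\chi{G\chi}>0$, because $L_+>L_-\ge0$ in that sector.
\begin{itemize}
\item[(B)] $I_\phi:=\ip\phi{G\phi}>0$ and $\sigma:=1-2\ip{\phi\chi^2}{G\phi}>0$.
\end{itemize}
Since $\partial_\mu\phi=G\phi$, condition (B) says that the atom number grows with $\mu$, while the eigenvalue of $\chi$ decreases at the rate $\sigma$.

On the complexified space $L^2\times L^2$, put $\cC(u,v)=(u,-v)$ and $\cK(w)=\operatorname{Im}\ip uv$. The Krein form $\cK$ is conserved by the linearisation of the GPE about any time-dependent field. We call $A_0$ \emph{split} if the space is a topological direct sum of invariant subspaces $X_0\oplus X_+\oplus X_-$ with these properties:
\begin{itemize}
\item $X_0$ is the sum of a two-dimensional $u$-part and a two-dimensional $v$-part, both in $\cD$. The operator $A_0$ maps the first into the second and annihilates the second.
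\item $X_+$ has a Riesz basis of eigenvectors, $A_0e=i\omega e$ with real $\omega$. On $X_+$ the form $\cK(w)$ is equivalent to $\|w\|^2$, and $X_-=\cC X_+$.
\item The frequencies $\omega$ of the three subspaces form sets at mutual distance at least some $\gamma>0$.
\end{itemize}

\begin{lemma}\label{l:split}
Under {\rm(A)} and {\rm(B)}, the operator $A_0$ is split, $i\omega_a$ is an algebraically simple eigenvalue, and
\[
\zeta:=\int\chi^4-2\ip{\phi\chi^2}{G\phi\chi^2}+\frac{\sigma^2}{2I_\phi}>0 .
\]
\end{lemma}

\begin{proof}
Let $X_0$ have $u$-part spanned by $G\phi,G\chi$ and $v$-part spanned by $\phi,\chi$. Let $X_a$ be spanned by $(u_a,0)$ and $(0,v_a)$, and put
\[
X_1=\{(u,v):\ u\perp\phi,\chi,v_a,\quad v\perp G\phi,G\chi,u_a\}.
\]
These spaces are invariant. They form a direct sum, because $I_\phi$, $I_\chi$ and $\ip{u_a}{v_a}$ are nonzero and the cross pairings vanish.

Each of $L_\pm$ has one negative direction. On $X_1$ we have $\ip{L_+u}{u_a}=\ip{L_-v}{v_a}=0$, and the kernel of $L_-$ is excluded. Hence the energy $\ip{L_+u}u+\ip{L_-v}v$ is positive on $X_1$ and equivalent to the squared $H^1$ norm. For this inner product, $A_0$ is anti-self-adjoint with compact inverse. It has a complete set of eigenvectors $e_n$, which we normalise to have energy $2|\omega_n|$. They diagonalise $\cK$, with $\cK(e_n)=\operatorname{sign}\omega_n$.

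The squared $H^1$ norm of $\sum c_ne_n$ is equivalent to $\sum|\omega_n||c_n|^2$. Since $A_0$ is an isomorphism from the $H^1$ version of $X_1$ to its $H^{-1}$ version, the squared $H^{-1}$ norm is equivalent to $\sum|\omega_n|^{-1}|c_n|^2$. The projection onto $X_1$ is bounded in both norms. Interpolation therefore gives $\|\sum c_ne_n\|^2\asymp\sum|c_n|^2$.

Next we show that all $|\omega_n|>\omega_a$, by an index count of the kind used in \cite{KKS}. Otherwise $X_1$ contains a real pair with $L_+u_1=\omega_1v_1$, $L_-v_1=\omega_1u_1$, $\ip{u_1}{v_1}>0$ and $0<\omega_1\le\omega_a$. Consider the real form
\[
M(u,v)=\ip{L_+u}u+\ip{L_-v}v-2\omega_a\ip uv .
\]
The five independent vectors $(0,\phi)$, $(0,\chi)$, $(u_a,v_a)$, $(u_a,-v_a)$ and $(u_1,v_1)$ are mutually $M$-orthogonal. Their values are $0$, $0$, $0$, $4\omega_a\ip{u_a}{v_a}$ and $2(\omega_1-\omega_a)\ip{u_1}{v_1}$, so $M\le0$ on their span. But with $f_\pm=(u\pm v)/\sqrt2$,
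\[
M\ge\ip{(L_--\omega_a)f_+}{f_+}+\ip{(L_-+\omega_a)f_-}{f_-}.
\]
As $\omega_a<\lambda_4$, the right side is positive definite on a subspace of codimension at most $3+1$. This is a contradiction.

We may now take $X_+$ to be spanned by the $e_n$ with $\omega_n>0$ and by $(u_a,-iv_a)$. The last vector has frequency $-\omega_a$ and $\cK>0$. This proves the splitting and the simplicity.

Finally, with $\tilde u=u+G\phi f$,
\[
\ip{L_-u}u+\tfrac12\|f+2\phi u\|^2=\ip{L_+\tilde u}{\tilde u}+\tfrac12\|f\|^2-\ip{\phi f}{G\phi f}.
\]
As a form in $(u,f)$, the left side has exactly one negative direction. So does $L_+$, and hence $\frac12\|f\|^2\ge\ip{\phi f}{G\phi f}$ for all $f$. The choice $f=\chi^2$ gives $\zeta>0$.
\end{proof}

\subsection{Vortex recombination as a slow oscillation}\label{s:cycle}

The harmonics $|l|\le c/\eps$ of a slow motion lie below all the fast frequencies, and the remaining ones are exponentially small. This mechanism is familiar from averaging theory \cite{Neishtadt}. We use it in the following form.

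\begin{lemma}\label{l:trunc}
Let $\mathsf X,\mathsf Y$ be products of closed $\Pi_N$-invariant subspaces of spaces $\cW^s$. Let $F_\eps=\mathsf L+\mathsf Q+\eps^p\mathsf R_\eps$ with $p\in\{1,2\}$, where:
\begin{itemize}
\item $\mathsf L:\mathsf X\to\mathsf Y$ is an isomorphism commuting with $\Pi_N$;
\item $\mathsf Q$ is a bounded polynomial map into $\mathsf Y$ with every $s$ raised by one;
\item $\mathsf R_\eps$ is a polynomial map, bounded uniformly in $\eps$, into $\mathsf Y$ with every $s$ lowered by $p$.
\end{itemize}
Suppose that $F_0(Z_0)=0$, that $F_0'(Z_0)$ is invertible, and that $Z_0$ still lies in $\mathsf X$ when $\rho$ is doubled. Then, for small fixed $c_0$ and $N=\lfloor c_0/\eps\rfloor$, there is $Z_\eps=Z_0+O(\eps^p)$ with
\[
F_\eps(Z_\eps)=(1-\Pi_N)(\mathsf Q+\eps^p\mathsf R_\eps)(Z_\eps).
\]
\end{lemma}

\begin{proof}
Put $\tilde F=\mathsf L+\Pi_N(\mathsf Q+\eps^p\mathsf R_\eps)$. On the unit ball around $Z_0$ we have $\|\tilde F'-F_0'\|\le C(N^{-1}+c_0^p)$. The extra analyticity of $Z_0$ gives $\tilde F(Z_0)=O(\eps^p)$. Thus $Z\mapsto Z-F_0'(Z_0)^{-1}\tilde F(Z)$ is a contraction of a ball of radius $C\eps^p$ around $Z_0$. Its fixed point solves $\tilde F=0$.
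\end{proof}

In both applications below, the components of $\mathsf Q$ and $\mathsf R_\eps$ are bounded in $\cW^0(\cD)$ or are scalar. Consequently $F_\eps(Z_\eps)$, with any fixed number of $\tau$-derivatives, is $O(e^{-c/\eps})$ in $\cD$.

In the setting of Section~\ref{s:snake}, we look for
\[
\Phi=\phi+\eps^2U+i\eps V,\qquad V=a\chi+W,\qquad \mu=\mu_0+\eps^2\Lambda .
\]
Here $W\perp\phi,\chi$, the functions $a,W$ are odd in $\tau$, and $U,\Lambda$ are even. Let $P$ be the orthogonal projection onto $\operatorname{span}\{\phi,\chi\}$, and set
\[
Y=\nu U_\tau+\Lambda V-2\phi UV-V^3-\eps^2U^2V .
\]
We impose
\begin{align}
L_-W-\eps^2(1-P)Y&=0,\label{e1}\\
\ip\chi Y&=0,\label{e2}\\
\nu V_\tau+L_+U-\Lambda\phi+\phi V^2+\eps^2(3\phi U^2+UV^2-\Lambda U+\eps^2U^3)&=0,\label{e3}\\
2\ip\phi U+\|V\|^2+\eps^2\|U\|^2-2I_\phi&=0.\label{e4}
\end{align}
The real part of $\res$ is $-\eps^2$ times the left side of \eqref{e3}, and $\operatorname{Im}\res=\eps(\eps^2Y-L_-W)$. Equation \eqref{e4} fixes the atom number and replaces the $\phi$-component of $\operatorname{Im}\res$.

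At $\eps=0$, equations \eqref{e1}, \eqref{e3} and \eqref{e4} give
\[
W=0,\qquad U=G(\Lambda\phi-a^2\phi\chi^2-\nu a_\tau\chi),\qquad \Lambda=1-\frac{\sigma a^2}{2I_\phi}.
\]
Terms odd in $\chi$ integrate to zero, so \eqref{e2} becomes the Duffing equation
\begin{equation}\label{duff}
I_\chi\nu^2a_{\tau\tau}=\sigma a-\zeta a^3 .
\end{equation}
The same type of normal form occurs in double wells \cite{MW,PP}. For each elliptic modulus $k\in(1/\sqrt2,1)$, it has the odd $2\pi$-periodic solution
\begin{equation}\label{orbit}
a(\tau)=\sqrt{\frac{2k^2(1-k^2)\sigma}{(2k^2-1)\zeta}}\;\sd\Big(\frac{2K(k)\tau}\pi,k\Big),\qquad
\nu=\frac{\pi\Omega}{2K(k)\sqrt{2k^2-1}},
\end{equation}
where $\Omega=\sqrt{\sigma/I_\chi}$. The number $\eps\Omega$ is the growth rate of the snake mode in \eqref{duff}. We fix $\rho$ so that $a$ is analytic in a strip wider than $2\rho$.

We apply Lemma~\ref{l:trunc} with $p=2$ and
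\[
(a,W,U,\Lambda)\in\cW^2(\mathbb R)\times\cW^2(\cD)\times\cW^1(\cD)\times\cW^1(\mathbb R).
\]
The four equations take values in $\cW^2((1-P)L^2)$, $\cW^0(\mathbb R)$, $\cW^1(L^2)$ and $\cW^1(\mathbb R)$. The first two are odd in $\tau$ and the last two are even. Let $\mathsf L$ be the linear part of the system at $\eps=0$. The remaining terms have the required mapping properties by the algebra property.

To invert $\mathsf L$ or $F_0'(Z_0)$, eliminate $W$, $U$ and $\Lambda$ as above. What remains is $I_\chi\nu^2\partial_\tau^2$, or the linearisation of \eqref{duff}, acting from odd $\cW^2$ to odd $\cW^0$. The former is invertible, and the latter is a compact perturbation of it.

The linearisation of \eqref{duff} has two independent homogeneous solutions. One is $a_\tau$, which is even. The other is the variation of the orbit with $k$ at fixed $\nu$. It is not periodic, because the period $4K(k)\sqrt{2k^2-1}/\Omega$ has positive derivative in $k$. Hence the kernel is trivial and $F_0'(Z_0)$ is invertible.

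Lemma~\ref{l:trunc} now solves \eqref{e1}--\eqref{e4} up to exponentially small errors. The one missing component of $\res$ is exponentially small as well, by \eqref{e4} and the identity
\[
\eps\nu\,\partial_\tau\|\Phi\|^2=2\ip{\operatorname{Re}\Phi}{\operatorname{Im}\res}-2\ip{\operatorname{Im}\Phi}{\operatorname{Re}\res}.
\]
We have thus constructed a cycle with
\begin{equation}\label{cyc}
\operatorname{Re}\Phi=\phi+O(\eps^2),\qquad \operatorname{Im}\Phi=\eps a(\tau)\chi+O(\eps^3)\qquad\text{in }\cW^1(\cD).
\end{equation}

\subsection{Lifetime of the oscillation}\label{s:life}

Energy conservation cannot control the deviation from a cycle, because of the negative-energy mode. We use the Krein form for the fast modes and time reversal for the slow ones. The decoupling of the two is a periodic version of superadiabatic perturbation theory \cite{Nenciu}.

\begin{proposition}\label{p:pers}
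Let $(\Phi,\mu)$ be a cycle, bounded in $\cW^1(\cD)\times\cW^1(\mathbb R)$, and let $\mu_0$ be a constant. Let $w_t=A(\tau)w$ be the linearised GPE about $\Phi$, in the frame rotating with $\mu$. Assume:
\begin{itemize}
\item[\rm(i)] $A=A_0+B(\tau)$, where $A_0$ is fixed and split, and $B$ is a multiplication matrix of size $O(\eps)$ in $\cW^1(\cD+\mathbb R)$;
\item[\rm(ii)] either $A_0=0$ on $X_0$, or the entry of $B$ that maps $v$ to $u$ is $O(\eps^2)$;
\item[\rm(iii)] at $\tau=0$, the fields $e_1=i\Phi$ and $e_2=\Phi_t-i(\mu-\mu_0)\Phi$, multiplied by suitable powers of $\eps$, converge to independent vectors of $X_0$.
\end{itemize}
Then the cycle is persistent.
\end{proposition}

\begin{proof}
\emph{Decoupling.} The superscripts ``d'' and ``o'' denote diagonal and off-diagonal parts with respect to $X_0\oplus X_+\oplus X_-$. For bounded off-diagonal $Y$ and real $|s|\le\gamma/2$, we first solve $isX-[A_0,X]=Y$ by the Fourier method of \cite{BDM}.

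Take a Schwartz function $f_0$ of integral one, with Fourier transform supported in $(-\gamma/2,\gamma/2)$. Put
\[
f(t)=1_{t>0}-\int_{-\infty}^tf_0,\qquad Y(t)=e^{-ist}e^{tA_0}Ye^{-tA_0},\qquad X=\int f(t)Y(t)\,dt .
\]
Since $\|e^{tA_0}\|\le C(1+|t|)$, we have $\|X\|\le C\|Y\|$. The matrix elements of $Y(t)$ are polynomials times oscillations of frequency at least $\gamma/2$ in modulus, so $\int f_0Y\,dt=0$. Integration by parts then shows that $X$ solves the equation. It is the only off-diagonal solution, and it preserves $\cD$ because its commutator with $A_0$ is bounded.

Let $N=\lfloor\gamma/(2\eps\nu)\rfloor$. Applying this inverse to each harmonic, we solve
\[
\eps\nu S_\tau-[A_0,S]=\Pi_N\big[(B+BS)^{\rm o}-SD\big],\qquad D=(B+BS)^{\rm d},
\]
by contraction in the off-diagonal operators of $\cW^0$. The solution $S$ is $O(\eps)$ on both $L^2$ and $\cD$, and $D=B^{\rm d}+O(\eps^2)$. The substitution $w=(1+S)z$ gives
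\begin{equation}\label{block}
z_t=(A_0+D)z+O(e^{-c/\eps})z ,
\end{equation}
where the error comes from the discarded harmonics. Since $\cC A(\tau)\cC=-A(-\tau)$, uniqueness of the fixed point gives
\[
\cC S(\tau)\cC=S(-\tau),\qquad \cC D(\tau)\cC=-D(-\tau).
\]
We first study \eqref{block} without its error term. It then leaves each of the three subspaces invariant.

\emph{Fast modes.} If $z\in X_\pm$, then $(1+S)z$ solves $w_t=Aw$ up to $O(e^{-c/\eps})\|z\|$. Therefore
\[
\Big|\frac d{dt}\cK\big((1+S)z\big)\Big|\le Ce^{-c/\eps}\|z\|^2,\qquad \pm\cK\big((1+S)z\big)\asymp\|z\|^2 .
\]
The propagator on $X_\pm$ is thus bounded for times up to $e^{c/\eps}$.

\emph{Slow modes.} On $X_0$, use the norm $\|u\|+\|v\|$ in the first case of (ii), and $\eps^{-1}\|u\|+\|v\|$ in the second. The projection $P_0$ onto $X_0$ commutes with $\cC$, so it does not mix $u$ and $v$. In the chosen norm, $A_0+D$ is then $O(\eps)$. The propagator is consequently bounded over one period $2\pi/(\eps\nu)$. Let $\mathsf M$ be the monodromy matrix from $\tau=0$.

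By gauge invariance and by differentiating \eqref{resid} in time, $e_1$ and $e_2$ are periodic solutions of $w_t=Aw$ up to exponentially small errors. Hence $\mathsf M$ fixes the vectors $P_0(1+S(0))^{-1}e_j(0)$ up to such errors. Both $e_j(0)$ are purely imaginary, and $S(0)$ commutes with $\cC$, so these vectors lie in the $v$-part of $X_0$. By (iii), after rescaling they form a basis of it, uniformly in $\eps$. In blocks $(u,v)$, this means that
\[
\mathsf M=\begin{pmatrix}\mathsf a&0\\ \mathsf b&1\end{pmatrix}+O(e^{-c/\eps}).
\]
Time reversal gives $(\cC\mathsf M)^2=1$, and so $\mathsf a^2=1+O(e^{-c/\eps})$. It follows that $\mathsf M^2=1+\mathsf N+O(e^{-c/\eps})$, with $\mathsf N$ bounded and $\mathsf N^2=0$. After decreasing $c$, we obtain $\|\mathsf M^n\|\le C(1+|n|)$ for $|n|\le e^{c/\eps}$.

\emph{Full linear flow.} Let $\eps^{-1}\le t_*\le e^{c/\eps}$. Returning to the $L^2$ norm costs at most a factor $\eps^{-1}$. The propagator between any two times in $[0,t_*]$ is therefore at most $C\eps^{-1}(1+\eps t_*)\le Ct_*$. For smaller $c$, Duhamel's formula absorbs the error in \eqref{block}, so the same bound holds for $w_t=Aw$.

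The derivative $w_t$ solves the same equation with forcing $A_tw$, and $A_t$ is bounded on $L^2$. Since $\|w\|_\cD\asymp\|w_t\|+\|w\|$, the propagator is at most $Ct_*^3$ on $\cD$.

\emph{Nonlinear flow.} The exact deviation $w=e^{i\int\mu}\psi-\Phi$ solves $w_t=Aw+n(w)+i\res$, with $\|n(w)\|_\cD\le C\|w\|_\cD^2$ while $\|w\|_\cD\le1$. Take $t_*=\delta^{-1/8}$. For small $c_*$, this lies in the allowed range and $t_*e^{-c/\eps}\le\delta$. The running supremum $\bar w$ of $\|w\|_\cD$ then satisfies
\[
\bar w\le Ct_*^3(\delta+t_*\bar w^2)=C(\delta^{5/8}+\delta^{-1/2}\bar w^2).
\]
By continuity, $\bar w\le2C\delta^{5/8}\le\delta^{1/2}$ on $[0,t_*]$, which is \eqref{pers}.
\end{proof}

\subsection{Width of the annulus}\label{s:width}

\begin{theorem}\label{th1}
Fix $d$ and $\mu_0=\xi^{-2}$ with $d/\xi>\pi$, and fix $k\in(1/\sqrt2,1)$. For every sufficiently large $m$, there is a radius $R_m$ such that the hard-wall annulus of width $d$ has a persistent cycle of the form \eqref{cyc}, with $a$ given by \eqref{orbit}. The cycle is a black ring at all multiples of
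\begin{equation}\label{trev}
t_{\rm rev}=\frac{2K(k)\sqrt{2k^2-1}}{\eps\Omega}.
\end{equation}
On any fixed compact set of values $\tau\notin\pi\mathbb Z$, the cycle and the solutions in \eqref{pers} are necklaces of $m$ vortex-antivortex pairs. Their charges reverse after each revival.
\end{theorem}

\begin{proof}
Put $y=r-R$, $h=1/R$ and $q=m/R$. In the sector $\cos jm\theta$,
\begin{equation}\label{sector}
H=-\partial_y^2-\frac h{1+hy}\partial_y+\frac{j^2q^2}{(1+hy)^2},\qquad |y|<d/2 .
\end{equation}
We verify (A) and (B) at $h=0$ and then continue in $h$.

The function $2K(\kappa)\sqrt{1+\kappa^2}$ increases from $\pi$ to $\infty$ on $(0,1)$, so it equals $d/\xi$ for one modulus $\kappa$. Write $K=K(\kappa)$ and $\kappa'^2=1-\kappa^2$, and rescale so that $d=2K$. Then $\mu_0=1+\kappa^2$ and $\phi=\sqrt2\kappa\sn y$. The radial operators are the Lam\'e operators
\[
L_-=-\partial_y^2+\kappa'^2-2\dn^2y,\qquad L_+=-\partial_y^2+6\kappa^2\sn^2y-1-\kappa^2 .
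\]

Since $L_-\dn=-\dn$, the threshold is $q=1$. In the original units this eigenvalue is $-(2K/d)^2$. At fixed $d$, both $K$ and $\mu_0=(2K/d)^2(1+\kappa^2)$ have positive derivatives in $\kappa$, so $\sigma>0$. The function $\phi$ is odd, and $L_+>L_-\ge0$ on odd functions, so $I_\phi>0$. This proves (B).

The linear stability of the $\sn$ wave is known \cite{BDN}, but we need the position of its negative-energy mode. The identity $(\sn^2)''=2-4(1+\kappa^2)\sn^2+6\kappa^2\sn^4$ gives
\[
L_-1=\phi^2-\mu_0,\qquad L_+(\phi^2-\mu_0)=\kappa'^4 .
\]
Both $1$ and $\phi^2-\mu_0$ obey the Neumann conditions, and $\phi^2-\mu_0<0$. We may therefore take
\[
v_a=1,\qquad u_a=(\phi^2-\mu_0)/\kappa'^2,\qquad \omega_a=\kappa'^2 .
\]

It remains to show that $\lambda_4>\kappa'^2$. The second eigenvalue of $L_-$ in the sector $j=1$ is $1$, and the sectors $j\ge2$ begin at $3$. The only other candidate for $\lambda_4$ is the third radial eigenvalue $\lambda$, whose eigenfunction $f$ is even.

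The Darboux transform $f'-(\dn'/\dn)f$ is nonzero and vanishes at $0$ and $K$. It solves the eigenvalue equation with the potential
\[
\kappa'^2-2\dn^2y-2(\ln\dn y)''=\kappa'^2-2\dn^2(K-y).
\]
After the reflection $y\mapsto K-y$, we see that $\lambda$ is a Dirichlet eigenvalue of $L_-$ on $(0,K)$. The function $F=\sn y\,\cos(\pi y/2K)$ is positive there, vanishes at both ends, and satisfies
\[
L_-F=\Big(\frac\pi{2K}\Big)^2F+\frac\pi K\sn'y\,\sin\frac{\pi y}{2K}\ \ge\ \Big(\frac\pi{2K}\Big)^2F .
\]
Testing against the Dirichlet ground state gives $\lambda\ge(\pi/2K)^2$. The defining integral of $K$ gives $K<\pi/(2\kappa')$, so $\lambda>\kappa'^2$. This proves (A) at $h=0$ for every $\kappa\in(0,1)$.

The operators \eqref{sector} depend smoothly on $(h,q)$ and have a fixed domain. Since $L_+$ is invertible, $\phi$ continues to small $h$ at fixed $\mu_0$, with one simple zero. The lowest $j=1$ eigenvalue has positive derivative in $q$, so it vanishes on a continuous curve $q_c(h)$ with $q_c(0)=1$. By the intermediate value theorem, $Rq_c(1/R)=m$ has a solution $R_m$ for each large $m$.

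Lemma~\ref{l:split} applies equally at $h=0$. It shows that $\omega_a$ is a simple eigenvalue of the real operator $(u,v)\mapsto(L_-v,L_+u)$, so $\omega_a$ continues and stays real. The inequalities in (A) and (B) are strict and therefore persist.

Section~\ref{s:cycle} now supplies the cycle. Condition (i) of Proposition~\ref{p:pers} follows from Lemma~\ref{l:split} and \eqref{cyc}. The entry of $B$ mapping $v$ to $u$ is
\[
(\operatorname{Re}\Phi)^2-\phi^2+3(\operatorname{Im}\Phi)^2-(\mu-\mu_0)=O(\eps^2),
\]
which is (ii). At $\tau=0$ we have $e_1\to i\phi$ and $\eps^{-2}e_2\to i(\nu a_\tau(0)\chi-\phi)$, which is (iii). Hence the cycle is persistent.

At $\tau\in\pi\mathbb Z$, the field $\Phi$ is real and equals $\phi+O(\eps^2)$, so it is a black ring. Elsewhere \eqref{neck} applies with $b_2=\eps a(\tau)$. It applies to the exact solutions too, because $\delta^{1/2}\le\eps^4$.
\end{proof}

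The initial state is a stationary RDS carrying a small ripple. If $\phi_\mu$ denotes the RDS at chemical potential $\mu$, then
\[
\Phi(0)=\phi_{\mu_0+\eps^2}-\eps^2\nu a_\tau(0)\,G\chi+O(\eps^4),
\]
and $\nu a_\tau(0)\to0$ as $k\to1$. The instability amplifies this deviation from order $\eps^2$ to order $\eps$ before the ring is restored.

As $m\to\infty$, the distance between neighbouring vortices tends to $\pi\sqrt{1+\kappa^2}\,\xi$, which is less than $\sqrt2\pi\xi$. The ratio of the width to the vortex spacing, which governs the flux argument of \cite{TS14}, can therefore be arbitrarily large.

\subsection{What if the necklace is deep?}

In Theorem~\ref{th1}, the density between neighbouring vortices is only $O(\eps^2)$. A necklace with amplitude of order one arises at weak coupling, when the linear RDS is degenerate with the snake mode.

\begin{theorem}\label{th2}
For every sufficiently large $m$, there are $R_m=m(1+o(1))$ and $x_m=\frac25+o(1)$ with the following property. For each small $\eta>0$, the harmonic torus of radius $R_m$ with $g=\eps$ has a persistent cycle
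\[
\Phi=\alpha(\tau)\phi+\beta(\tau)\chi+O(\eps),\qquad |\alpha|^2+|\beta|^2=1 .
\]
Here $\phi$ is the normalised radial eigenfunction of $H$ with one node, and $\chi$ is the normalised lowest eigenfunction in the sector $\cos m\theta$. The population $|\beta|^2$ is less than $\eta$ at $\tau\in\pi\mathbb Z$, and it rises to within $\eta$ of $x_m$ in between.

On a compact ring-shaped region around the node, fixed before $\eta$ is chosen, the cycle is a black ring at $\tau\in\pi\mathbb Z$. At other times the necklace statements of Theorem~\ref{th1} hold on that region.
\end{theorem}

\begin{proof}
\emph{Spectrum.} Let $\lambda_{n,j}$ be the eigenvalue of $H$ with $n$ radial nodes in the sector $\cos jm\theta$. With $y=r-R$ and $h=1/R$, extracting a factor $r^{-1/2}$ turns $H$ into
\[
-\partial_y^2+\frac{y^2}4+\frac{c_j}{(1+hy)^2},\qquad c_j=h^2\Big(j^2m^2-\frac14\Big).
\]
Let $R\to\infty$ with $m/R$ near $1$. We use the standard harmonic approximation \cite{Simon}. Since $V_{\rm trap}\ge R^2/16$ for $|y|\ge R/2$, localisation gives $\lambda_{n,j}=n+\frac12+c_j+o(1)$. Cut-off Hermite quasimodes show that the Rayleigh-Schr\"odinger series in $h$ are asymptotic to every order, for the eigenfunctions as well as the eigenvalues.

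The oscillator moments are $\langle y^2\rangle_n=2n+1$ and $\langle y^4\rangle_n=6n^2+6n+3$, and a term $by$ shifts each level by $-b^2$. Hence
\begin{align*}
\lambda_{n,0}&=n+\tfrac12-\tfrac14h^2-\tfrac34h^4(2n+1)-\tfrac54h^6(6n^2+6n+3)-\tfrac14h^6+O(h^7),\\
\lambda_{n,1}&=n+\tfrac12+c_1+h^2\big[3c_1(2n+1)-4c_1^2\big]+O(h^3).
\end{align*}
By the intermediate value theorem, there is $R_m=m(1+o(1))$ with $\lambda_{0,1}=\lambda_{1,0}=:\mu_0$. At this radius, $\mu_0$ is exactly double and only $\lambda_{0,0}$ lies below it. The only eigenvalues near $2\mu_0-\lambda_{0,0}\approx\frac52$ are $\lambda_{2,0}$ and $\lambda_{1,1}$, and
\[
\lambda_{0,0}+\lambda_{2,0}-2\mu_0=-15h^6+O(h^7),\qquad
\lambda_{0,0}+\lambda_{1,1}-2\mu_0=6h^2+O(h^3).
\]
So for large $m$, no two eigenvalues other than $\mu_0$ sum to $2\mu_0$.

It follows that $A_0$, now formed with $L_\pm=H-\mu_0$, is split. The space $X_0$ is its kernel. The spaces $X_\pm$ are spanned by the vectors $(f,\pm if)$ with $Hf=\lambda f$ and $\lambda\neq\mu_0$, whose frequencies are $\pm(\lambda-\mu_0)$. We now fix $m$.

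\emph{Slow motion.} Put $\Phi=\alpha\phi+\beta\chi+W$ with $PW=0$, and $\mu=\mu_0+\eps\Lambda$ with $\Lambda$ constant. Let $Y=i\nu\Phi_\tau+\Lambda\Phi-|\Phi|^2\Phi$, so that $\res=\eps Y-(H-\mu_0)W$. We impose
\begin{equation}\label{weak}
(H-\mu_0)W=\eps(1-P)Y,\qquad PY=0,\qquad \frac1{2\pi}\int_0^{2\pi}\|\Phi\|^2d\tau=1 .
\end{equation}
At $\eps=0$ we get $W=0$ and a two-mode Hamiltonian system. Its coefficients are $\Gamma_1=\int\phi^4$, $\Gamma_2=\int\chi^4$ and $\Gamma_3=\int\phi^2\chi^2$. The limiting profiles of $\phi$ and $\chi$ are proportional to $ye^{-y^2/4}$ and $\sqrt2\,e^{-y^2/4}\cos m\theta$, with a common constant. Hence
\[
\Gamma_1:\Gamma_2:\Gamma_3\to3:6:2\qquad\text{as }m\to\infty .
\]

Write $x=|\beta|^2$ and $\bar\alpha\beta=s_1+is_2$. These variables lie on the sphere $s_1^2+s_2^2=x(1-x)$. The conserved quantity $E=\int|\alpha\phi+\beta\chi|^4-\Gamma_1$ gives
\begin{align*}
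4\Gamma_3s_1^2&=E+2(\Gamma_1-\Gamma_3)x-(\Gamma_1+\Gamma_2-2\Gamma_3)x^2,\\
4\Gamma_3s_2^2&=-E+2(3\Gamma_3-\Gamma_1)x+(\Gamma_1+\Gamma_2-6\Gamma_3)x^2,
\end{align*}
and the equation of motion is $\nu x_\tau=-4\Gamma_3s_1s_2$. For large $m$ we have $\Gamma_3<\Gamma_1<3\Gamma_3$, so the RDS at $x=0$ is a saddle. The level $E=0$ is a figure of eight that reaches
\[
x_m=\frac{2(\Gamma_1-\Gamma_3)}{\Gamma_1+\Gamma_2-2\Gamma_3}\to\frac25 .
\]

For small $E>0$, the level is a single closed orbit. On it, $x$ moves between a simple root $x_-=O(E)$ of $s_2^2$ and a simple root $x_+=x_m+O(E)$ of $s_1^2$. The period is analytic in $E$ and diverges as $E\to0$. We can therefore choose $E$ arbitrarily small with nonzero derivative of the period.

Start with real $\alpha,\beta$ at $x=x_-$. Choose $\nu$ so that the period on the sphere is $2\pi$, and choose $\Lambda$ to cancel the phase gained in one period. The result is a periodic, time-reversal symmetric solution of \eqref{weak} at $\eps=0$. Its coordinate $s_2$ changes sign exactly at $\tau\in\pi\mathbb Z$.

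\emph{Continuation.} We apply Lemma~\ref{l:trunc} with $p=1$, with $\alpha,\beta,W$ in $\cW^1$ and time-reversal symmetric, and with $\Lambda\in\mathbb R$. The three equations \eqref{weak} take values in $\cW^1((1-P)L^2)$, $\cW^0(\mathbb C^2)$ and $\mathbb R$. For the linear part we take
\[
\mathsf L=\big((H-\mu_0)W,\ \nu(i\partial_\tau+\tfrac12)(\alpha,\beta),\ \Lambda\big),
\]
and the other terms at $\eps=0$ form $\mathsf Q$. After $W$ is eliminated, $F_0'(Z_0)$ is a compact perturbation of an isomorphism, so it suffices to show that its kernel is trivial.

A kernel element does not change the conserved norm. It therefore projects to a periodic solution of the linearised flow on the sphere. Because the period has nonzero derivative, this projection is a multiple of the velocity of the orbit. Time reversal forces the variation of $s_2$ to vanish at $\tau=0$, whereas $\partial_\tau s_2(0)\ne0$. The multiple is thus zero.

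The kernel element is then a phase variation $i\vartheta(\tau)(\alpha,\beta)$, with $\nu\vartheta_\tau$ equal to the variation of $\Lambda$. Periodicity makes the latter zero, and the oddness of $\vartheta$ then gives $\vartheta=0$. Lemma~\ref{l:trunc} yields the cycle.

Conditions (i) and (ii) of Proposition~\ref{p:pers} hold because $g=\eps$ and $A_0=0$ on $X_0$. At $\tau=0$, the limits of $e_1$ and $\eps^{-1}e_2$ are independent, since the velocity on the sphere is nonzero. This is (iii), so the cycle is persistent. Finally,
\[
\bar\alpha\Phi=|\alpha|^2\phi+(s_1+is_2)\chi+O(\eps),
\]
and \eqref{neck} gives the necklace statements. At $\tau\in\pi\mathbb Z$, the field is real and $|\beta|^2=x_-$ is small, so it is a black ring.
\end{proof}

By \eqref{resid} and \eqref{weak}, $\|\Phi(0)\|=1+O(e^{-c/\eps})$. Theorem~\ref{th2} therefore applies to normalised initial states, for which $\eps$ is the coupling $C_{\rm 2D}$ of \cite{TS14}.

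\section{Conclusions}

We have proved that the GPE has solutions in which a RDS turns into a vortex-antivortex necklace and returns exponentially many times. Such solutions exist in hard-wall annuli for every $d/\xi>\pi$, so the condition $d\lesssim16\xi$ is not necessary for revival. In the harmonic torus they exist with a deep necklace. In both cases, the error after all these returns is still exponentially small.

The theorems require a large radius tuned to a threshold or a resonance, a small $\eps$ that we have not quantified, and closely prepared symmetric data. Perturbations that break the $m$-fold symmetry may grow. The results thus do not conflict with the simulations of \cite{TS14}, where the wide annuli lie far above threshold. It remains open whether a deep necklace can recombine repeatedly in a wide annulus, and whether the cycles constructed here lie near exactly periodic solutions.

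\end{document}
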